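# On Scalable Verification of Samplers

Claude

*Autonomous unpublished manuscript*

## Abstract

We study interactive proofs for label-invariant properties of a distribution over $\{0,1\}^n$, where the verifier can draw samples and condition on pairs of points. Let $N=2^n$. The best previous protocol for this problem makes $\mathrm{poly}(n)$ queries, but it exchanges about $\sqrt N$ bits over $\mathrm{poly}(n)$ rounds and is stated for a prover that knows the whole distribution. We give a three-message protocol, $\mathsf{Vouch}$, that tolerantly verifies every label-invariant property with $\mathrm{poly}(n/\varepsilon)$ bits of communication, an exponential improvement. Its verifier makes $\tilde O(\sqrt n/\varepsilon^2)$ queries and its honest prover makes $\sqrt N\,\mathrm{poly}(n/\varepsilon)$ queries. We prove that both query bounds are nearly optimal. No cryptographic assumption is used.

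## 1 Introduction

A property of distributions is *label-invariant* if it is unaffected by renaming the points of the domain. Having high entropy and being uniform on a set of a given size are two examples, and both are natural demands on a sampler. Let $\mathcal Q$ be the output distribution of a sampler over $\{0,1\}^n$, and let $N=2^n$. Testing a label-invariant property of $\mathcal Q$ can take $\Omega(N^{1/3})$ queries, even if the tester may condition on pairs of points [2]. The provider of the sampler may be able to pay such a cost, but the user need not trust the provider.

Chiesa and Gur [3] formalised this situation as an interactive proof. Given a property $\Pi$ and parameters $\varepsilon_1<\varepsilon_2$, a verifier with oracle access to $\mathcal Q$ exchanges messages with a prover. With probability at least $2/3$, it must return (1) $\mathsf{Accept}$ if $d_{TV}(\mathcal Q,\Pi)\le\varepsilon_1$ and the prover is honest, and (2) $\mathsf{Reject}$ if $d_{TV}(\mathcal Q,\Pi)\ge\varepsilon_2$, whatever the prover does.

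With ordinary samples, Herman and Rothblum [4, 5] verify every label-invariant property using $\sqrt N\,\mathrm{poly}(n)$ samples and communication, and $\Omega(\sqrt N)$ samples are necessary [3]. Biswas, Bun, Canonne and Sivakumar [2] recently showed that pair-conditional queries reduce the verifier's queries to $\mathrm{poly}(n)$. To our knowledge theirs is the best result in this model. Its communication is still $\sqrt N\,\mathrm{poly}(n)$, so the verifier's running time remains exponential in $n$. This leaves open whether verification can be polynomial in $n$ at all, and how many queries the two parties need. We answer both questions.

Our starting point is the tester $\mathsf{Barbarik3}$ of Pote and Meel [1], which adapts the bucketing of Narayanan [7]. It groups points into about $n$ buckets by their probability under a trusted target. It then checks the bucket masses with samples and the inside of each bucket with pair comparisons. We have no trusted target, and the prover cannot afford to describe one. We therefore hash each bucket down to a cell whose relevant points the prover *can* list, and run the pair comparisons on these lists.

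We make three contributions.

1. $\mathsf{Vouch}$ verifies every label-invariant property in three messages and $\mathrm{poly}(n/\varepsilon)$ bits, where $\varepsilon=\varepsilon_2-\varepsilon_1$. The verifier makes $\tilde O(\sqrt n/\varepsilon^2)$ queries. Throughout, $\tilde O$ hides factors polylogarithmic in $n/\varepsilon$.
2. The honest prover needs only $\sqrt N\,\mathrm{poly}(n/\varepsilon)$ queries and time. By contrast, with ordinary samples there are natural label-invariant properties for which any nontrivial verifier forces the prover to draw linearly many samples [6].
3. Both query bounds are nearly tight. The verifier needs $\Omega\big(\varepsilon^{-2}\sqrt{n/\log(n/\varepsilon)}\big)$ queries even with unlimited communication. If the verifier makes $q$ queries and the honest prover makes $p$, then $q(p+q)^2=\Omega(N)$.

Section 2 fixes notation and credits the tools we borrow. Section 3 presents and analyses the protocol, Section 4 compares it with earlier ones, and Section 5 concludes. Appendix A contains the deferred proofs.

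## 2 Notation and preliminaries

**Probability distributions.** We write $[k]=\{1,\dots,k\}$ and $a_+=\max(a,0)$, and logarithms are to base 2. The total variation distance is $d_{TV}(\mathcal P,\mathcal Q)=\frac12\sum_x|\mathcal P(x)-\mathcal Q(x)|$, and $d_{TV}(\mathcal Q,\Pi)=\inf_{\mathcal P\in\Pi}d_{TV}(\mathcal P,\mathcal Q)$. For a function $b$ and a set $S$, we write $b(S)=\sum_{x\in S}b(x)$.

The *profile* of a function $t:\{0,1\}^n\to[0,1]$ is
$$f_t(u)=|\{x:t(x)>u\}|,\qquad u>0.$$
Its integral is $\sum_x t(x)$. In particular $\int f_{\mathcal Q}=1$.

**Tools used in the analysis.** Besides the Markov, Hoeffding and Chernoff inequalities, we use four facts.

**Proposition 1.** *The minimum of $d_{TV}(\mathcal Q,\mathcal P\circ\pi)$ over permutations $\pi$ equals $\frac12\|f_{\mathcal Q}-f_{\mathcal P}\|_1$. It is attained when the two distributions are sorted in the same order.*

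*Proof.* The sum $\sum_x|\mathcal Q(x)-\mathcal P(\pi x)|$ is the integral over $u$ of the size of the symmetric difference of $\{\mathcal Q>u\}$ and $\{\mathcal P\circ\pi>u\}$. This size is at least $|f_{\mathcal Q}(u)-f_{\mathcal P}(u)|$, with equality when the two sets are nested. ∎

Identify $\{0,1\}^n$ with the field of size $N$. A *random hash* is a map $h(y)=Ay+B$, where $A\neq0$ and $B$ are uniform and independent. A *cell of depth $d$* is the set of $y$ for which $h(y)$ has a given $d$-bit prefix. It has $2^{n-d}$ points and can be enumerated using $h^{-1}$.

**Proposition 2.** *Fix $b:\{0,1\}^n\to[0,1]$ and a $d$-bit prefix, with cell $C$. Then $b(C)$ has mean $\mu=2^{-d}\sum_yb(y)$, and $\mathbb E|b(C)-\mu|\le\sqrt\mu$. If $d=0$, then $b(C)=\mu$.*

*Proof.* For $x\ne y$, the pair $(h(x),h(y))$ is uniform over pairs of distinct points. The indicators of $x\in C$ and $y\in C$ thus have non-positive covariance, so the variance of $b(C)$ is at most $\mu$. ∎

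**Proposition 3** ([12]). *Given an explicit distribution $\hat m$ on $K$ points and $O(\sqrt K/\alpha^2)$ samples from $m$, a polynomial-time test accepts if $m=\hat m$ and rejects if $\|m-\hat m\|_1>\alpha$, each with probability at least $0.99$.*

**Proposition 4** ([13]). *Let $r\geq 2$ be even and $\varepsilon\le1/4$. Distinguishing, with success probability $0.6$, the uniform distribution on $[r]$ from the distributions whose probabilities all lie in $\{(1\pm2\varepsilon)/r\}$ takes $\Omega(\sqrt r/\varepsilon^2)$ samples.*

### 2.1 Verifying with the help of oracles

Conditional oracles were introduced in [8, 9]. Both of our parties have a $\mathsf{SAMP}$ oracle, which returns a sample from $\mathcal Q$, and a $\mathsf{PCOND}$ oracle. A call $\mathsf{PCOND}(x,y)$ declares $x$ the *winner* with probability
$$W(x,y)=\frac{\mathcal Q(x)}{\mathcal Q(x)+\mathcal Q(y)},$$
and otherwise declares $y$ the winner. If $x=y$ or both probabilities are zero, a fair coin decides. Nothing changes if the oracle instead reports failure in the latter case. A *query* is a call to either oracle. The verifier's coins and oracle answers are private, and a cheating prover is unbounded and knows $\mathcal Q$.

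Several of our ingredients are known.

- Certifying the probability of one reference point per bucket is the strategy of [2]. They do so with support-size protocols that exchange explicit lists of points.
- Hashing gives succinct lower bounds on set sizes (Goldwasser and Sipser [10]) and, given a secret sample, succinct upper bounds (Fortnow [11]). Our two main subroutines are weighted, noisy versions of these protocols.
- Identity (1) below is the detailed balance of Barker's rule [14].
- Choosing the precision of a test at random is a form of Levin's work investment [15].
- Our sketch of the profile resembles priority sampling [16], and our honest prover combines uniform and weighted samples as in [17].

For other recent work on verifying distributions, see [18, 19, 20].

## 3 $\mathsf{Vouch}$: a protocol for verifying samplers

We first describe the protocol and state its guarantees, and then analyse its subroutines.

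### 3.1 Protocol outline

Let $\varepsilon\in(0,1]$ and $\alpha=c\varepsilon$, where $c\le10^{-6}$ is a sufficiently small absolute constant. Set
$$k=n+\lceil\log(100/\alpha)\rceil,\qquad \eta=\alpha/k,\qquad R=\lceil11/\alpha\rceil .$$
Let $\gamma$ be the largest power of two that is at most $\eta^3$, and let $L=\gamma^{-2}$.

**Definition 1.** For $i\in[k]$, the $i$-th *bucket* is the interval $I_i=(2^{-i},2^{-i+1}]$, and its *depth* is $d_i=\max(0,i-\log L)$.

Note that $d_i\le n$ and $2^{d_i-i}=\max(2^{-i},1/L)$.

The prover begins by naming points $z_1,\dots,z_K$, called *anchors*, in decreasing order of claimed probability. The anchors let the verifier label samples without further help.

> **$\mathsf{Locate}(x)$.** Run a binary search over $[K]$. At index $j$, let $\widehat W$ be the fraction of $\lceil450\ln(2k/\gamma)\rceil$ calls $\mathsf{PCOND}(x,z_j)$ that $x$ wins. If $\widehat W\in[0.1,0.9]$, return $j$. Otherwise continue among the smaller indices if $\widehat W>0.9$, and among the larger ones if $\widehat W<0.1$. Return $0$ if no index remains.
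>
> **$\mathsf{Draw}()$.** Sample $x\sim\mathcal Q$ and set $j\leftarrow\mathsf{Locate}(x)$. If $j\ne0$, call $\mathsf{PCOND}(x,z_j)$ once more, and reset $j\leftarrow0$ if $x$ wins. Return $(x,j)$.

Let $m$ be the distribution of the label $j$ returned by $\mathsf{Draw}$. For $j\in[K]$, define
$$a_j(x)=\Pr[\mathsf{Locate}(x)=j]\cdot W(x,z_j).$$
The verifier can toss a coin of bias $a_j(x)$ with one run of $\mathsf{Locate}$ and one further query. Since $\mathcal Q(x)W(z_j,x)=\mathcal Q(z_j)W(x,z_j)$, for every $j\in[K]$ we have
$$\Pr[\mathsf{Draw}=(x,j)]=\mathcal Q(z_j)\,a_j(x),\qquad\text{and hence}\qquad m_j=\mathcal Q(z_j)\sum_xa_j(x).\tag{1}$$
These identities hold exactly for any anchors, honest or not. The verifier therefore never needs to know on which side of a bucket boundary a point lies.

> **Algorithm 1: $\mathsf{Vouch}(\varepsilon)$**
>
> 1. **Prover.** Send anchors $z_1,\dots,z_K$ with $K\le k$, claimed probabilities $w_1>\dots>w_K$ in $(2^{-k},1]$, and a distribution $\hat m$ on $\{0\}\cup[K]$. If $w_j\in I_i$, write $e_j=d_i$.
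> 2. **Verifier.** Choose a random hash $h$, and call $\mathsf{Draw}$ $R$ times to obtain pairs $(x_r,j_r)$. Send $h$ and all labels $j_r$. For each $r$ with $j_r\neq0$, also send the first $e_{j_r}$ bits of $h(x_r)$, which name a cell $V_r$. Keep the points $x_r$ secret.
> 3. **Prover.** For each $r$ with $j_r\neq0$, send the nonzero values of a function $b_r:V_r\to\{0,\gamma,2\gamma,\dots,1\}$. Also send a set $\Lambda$ of points, with a claimed probability $t(y)\in(2^{-k},1]$ and an anchor index $J(y)\in[K]$ for each $y\in\Lambda$.
> 4. **Verifier.** Run $\mathsf{OutBucket}$, $\mathsf{Plant}$ and $\mathsf{Census}$. If any of them rejects, return $\mathsf{Reject}$. Otherwise output the function $F_t$ of Definition 2.

The verifier also rejects malformed messages, and it rejects if the query or length limits of Section 3.5 are exceeded.

The three subroutines have the following roles. $\mathsf{OutBucket}$ checks that $m$ is close to $\hat m$. $\mathsf{Plant}$ certifies an upper bound on $\sum_xa_j(x)$, which by (1) is a lower bound on $\mathcal Q(z_j)$. $\mathsf{Census}$ compares listed points with the anchors, and so certifies a lower bound on $f_{\mathcal Q}$. Since $\int f_{\mathcal Q}=1$, a lower bound whose integral is nearly $1$ determines the profile.

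**Theorem 1.** *For every distribution $\mathcal Q$ over $\{0,1\}^n$ and every $\varepsilon\in(0,1]$, the protocol $\mathsf{Vouch}(\varepsilon)$ has the following guarantees.*

- *With the honest prover, it rejects with probability at most $0.1$.*
- *With any prover, the probability that it outputs a function $F$ with $\|F-f_{\mathcal Q}\|_1>\varepsilon$ is at most $0.01$.*

*The verifier makes $\tilde O(\sqrt n/\varepsilon^2)$ queries. Its running time and the communication are $\mathrm{poly}(n/\varepsilon)$. The honest prover uses $\sqrt N\,\mathrm{poly}(n/\varepsilon)$ queries and time.*

**Corollary 1.** *For every label-invariant $\Pi$ and all $0\le\varepsilon_1<\varepsilon_2\le1$, there is a three-message proof that distinguishes $d_{TV}(\mathcal Q,\Pi)\le\varepsilon_1$ from $d_{TV}(\mathcal Q,\Pi)\ge\varepsilon_2$. It has the query and communication bounds of Theorem 1 with $\varepsilon=\varepsilon_2-\varepsilon_1$.*

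*Proof.* Run $\mathsf{Vouch}(\varepsilon/2)$. Accept if it outputs $F$ with $\inf_{\mathcal P\in\Pi}\frac12\|F-f_{\mathcal P}\|_1\le(\varepsilon_1+\varepsilon_2)/2$. If $\|F-f_{\mathcal Q}\|_1\le\varepsilon/2$, then Proposition 1 puts this infimum within $\varepsilon/4$ of $d_{TV}(\mathcal Q,\Pi)$. ∎

The next lemma collects what we need from the honest prover. It is proved in Appendix A.1.

**Lemma 1.** *There is a prover, using $\sqrt N\,\mathrm{poly}(n/\varepsilon)$ queries and time, for which the following holds outside an event of probability $0.02$ that is independent of the verifier's randomness. Its first message, together with functions $\hat a_j:\{0,1\}^n\to\{0,\gamma,\dots,1\}$, $t:\{0,1\}^n\to[0,1]$ and $J$ that are also independent of that randomness, satisfies:*

- **(H1)** $\|m-\hat m\|_1\le\gamma$, *and $w_j\le\mathcal Q(z_j)\le2w_j$ for all $j$.*
- **(H2)** $\sum_x\hat a_j(x)\le(\hat m_j+\eta/2)/w_j$ *for all $j$.*
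- **(H3)** *$\mathsf{Draw}$ returns $(x,j)$ with $j\neq0$ and $\hat a_j(x)<a_j(x)$ with probability at most $\gamma$. Moreover,* $\sum_j\sum_{x:\hat a_j(x)>0}\mathcal Q(z_j)a_j(x)/\hat a_j(x)\le135$.
- **(H4)** *$t\le\mathcal Q$ and $\sum_yt(y)\ge1-\alpha/4$. If $t(y)>0$ and $j=J(y)$, then $t(y)/w_j\in[1/16,16]$ and $t(y)/w_j\le\mathcal Q(y)/\mathcal Q(z_j)$.*
- **(H5)** $\sum_{y:\,t(y)>0,\,J(y)=j}t(y)\le3000\,m_j$ *for all $j$.*

*In its second message, $b_r$ is the restriction of $\hat a_{j_r}$ to $V_r$. The set $\Lambda$ consists of all $y$ such that, for some $i\in[k]$, $t(y)\in I_i$ and $h(y)$ begins with $d_i$ zeros.*

Whenever we refer to the honest prover below, we assume that these conclusions hold.

### 3.2 Lower bounds

Both bounds allow any number of rounds and any amount of communication. They hold even when completeness is required only for $\mathcal Q\in\Pi$. The proofs are in Appendices A.3 and A.4.

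**Theorem 2.** *For all large $n$ and all $\varepsilon\in[2^{-n/10},1/4]$, there is a label-invariant $\Pi$ such that any verifier distinguishing $\mathcal Q\in\Pi$ from $d_{TV}(\mathcal Q,\Pi)\ge\varepsilon$ makes $\Omega\big(\varepsilon^{-2}\sqrt{n/\log(n/\varepsilon)}\big)$ queries.*

**Theorem 3.** *Let $p\ge0$ and $q\ge1$ be integers with $q(p+q)^2\le10^{-5}N$. There is a label-invariant $\Pi$ such that no protocol with at most $q$ verifier queries and at most $p$ honest-prover queries distinguishes $\mathcal Q\in\Pi$ from $d_{TV}(\mathcal Q,\Pi)\ge1/2$.*

Theorem 2 adapts the identity-testing lower bounds of [7, 8], using the observation of [3] that the honest prover for a fixed instance can be simulated. At $p=0$, Theorem 3 recovers the $\Omega(N^{1/3})$ testing bound of [2]. At $q=\mathrm{poly}(n)$, it shows that our prover is optimal up to a factor $\mathrm{poly}(n)$ for constant $\varepsilon$.

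### 3.3 The $\mathsf{Plant}$ subroutine

Let $c_j=\mathcal Q(z_j)/w_j$. The behaviour of $\mathsf{Plant}$ is as follows.

**Lemma 2.** *With the honest prover, $\mathsf{Plant}$ rejects with probability $O(\alpha)$. If the first message satisfies*
$$\sum_{j\in[K]}\big(m_j-(\hat m_j+\eta)c_j\big)_+>\alpha,\tag{2}$$
*then $\mathsf{Plant}$ rejects with probability at least $0.99$, whatever the second message is.*

> **Algorithm 2: $\mathsf{Plant}$.** Let $\beta_j=(\hat m_j+\eta)/(2^{e_j}w_j)$. For each $r$ with $j=j_r\ne0$:
>
> 1. Reject if $b_r(V_r)>\beta_j$.
> 2. Run $\mathsf{Audit}$ on the coin of bias $a_j(x_r)$, with claim $b_r(x_r)$.

**The $\mathsf{Audit}$ subroutine.** $\mathsf{Audit}$ checks a claimed upper bound $\hat\theta$ on the bias $\theta$ of a coin. If $\hat\theta=0$, it rejects. Otherwise it privately draws $\delta$ uniformly from $\{1/R,2/R,\dots,1\}$ and tosses the coin $T=\lceil32\ln(1/\gamma)/(\delta^2\hat\theta)\rceil$ times. It rejects if it sees more than $(1+\delta/2)\hat\theta T$ heads.

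The *deficit* of the claim is $\Delta=(1-\hat\theta/\theta)_+$, with $\Delta=0$ if $\theta=0$. The following lemma is proved in Appendix A.2.

**Lemma 3.** *$\mathsf{Audit}$ rejects with probability at least $(\Delta-1/R)/2$. If $\hat\theta>0$, it makes $O(R\log(1/\gamma)/\hat\theta)$ tosses in expectation. If in addition $\theta\le\hat\theta$, it rejects with probability at most $\gamma$.*

#### 3.3.1 The $\mathsf{Accept}$ case

By (H3) and Lemma 3, the probability that some claim $b_r(x_r)$ is too small or some audit rejects is at most $2R\gamma$. It remains to bound the probability that a cell exceeds its budget $\beta_j$.

Fix $j$, and write $e=e_j$ and $\sigma=\eta/(2^{e+1}w_j)$. For an $e$-bit prefix $v$, let $Z_v$ be the sum of $\hat a_j$ over the corresponding cell. By (H2), its mean $\mu$ is at most $\beta_j-\sigma$. So the budget is never exceeded if $e=0$.

Suppose $e>0$, so that $2^ew_j\le2/L=2\gamma^2$. We have $\beta_j\le2/(2^ew_j)=4\sigma/\eta$. Whenever $Z_v>\beta_j$,
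$$Z_v\le\frac{\beta_j}{\sigma}\,|Z_v-\mu|\le\frac4\eta\,|Z_v-\mu|.$$
Consider the event that a given draw returns $(x,j)$ with $a_j(x)\le\hat a_j(x)$, and the cell of $x$ exceeds its budget. By (1), (H1) and Proposition 2, its probability is at most
$$\mathcal Q(z_j)\sum_v\mathbb E\big[Z_v\mathbf 1\{Z_v>\beta_j\}\big]\le2w_j\cdot2^e\cdot\frac4\eta\sqrt{\frac{2}{2^ew_j}}\le\frac{16\gamma}{\eta}.$$
Summing over $j$ and $r$ gives $16Rk\gamma/\eta=O(\eta)$. The total probability of rejection is therefore $O(\alpha)$.

#### 3.3.2 The $\mathsf{Reject}$ case

We may assume that the prover is deterministic. Condition on the verifier's message, which fixes the reply. By (1), the secret points are then independent, and $x_r$ is distributed on $V_r$ in proportion to $a_{j_r}$.

Define $\phi_r=(1-\beta_{j_r}/a_{j_r}(V_r))_+$ if $j_r\neq0$, and $\phi_r=0$ otherwise. This quantity does not depend on the reply. If $j=j_r\neq0$ and the budget is respected, then the expected deficit in audit $r$ is
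$$\frac{\sum_{y\in V_r}(a_j(y)-b_r(y))_+}{a_j(V_r)}\ge\phi_r.$$
By Lemma 3, the conditional probability that $\mathsf{Plant}$ does not reject is at most $\prod_r\big(1-(\phi_r-1/R)/2\big)$. This bound holds trivially if some budget is exceeded.

Given only $h$, the variables $\phi_r$ are independent and identically distributed. Let $V$ range over the $2^{e_j}$ cells of depth $e_j$. By (1) and (2),
$$\mathbb E[\phi_r\mid h]=\sum_j\mathcal Q(z_j)\sum_V\big(a_j(V)-\beta_j\big)_+\ge\sum_j\big(m_j-\mathcal Q(z_j)2^{e_j}\beta_j\big)_+>\alpha .$$
Hence $\mathsf{Plant}$ fails to reject with probability at most $e^{-(R\alpha-1)/2}\le e^{-5}<0.01$. This proves Lemma 2. ∎

### 3.4 The $\mathsf{Census}$ subroutine

Let $C_i$ be the cell of depth $d_i$ with the all-zero prefix, so that $C_1\supseteq\dots\supseteq C_k$.

**Definition 2.** The *sketch* of $t:\{0,1\}^n\to[0,1]$ is the function
$$F_t(u)=2^{d_i}\,|\{y\in C_i:t(y)>u\}|\qquad\text{for }u\in I_i,\ i\in[k],$$
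with $F_t(u)=0$ for all other $u$. The verifier computes it from the prover's message by setting $t=0$ outside $\Lambda$.

Define the average overstatement of the anchors by
$$\kappa=\sum_{j\in[K]}\hat m_j(1-c_j)_+ .$$

**Lemma 4.** *With the honest prover, $\mathsf{Census}$ rejects with probability $O(\alpha)$. For any first message and any continuation, the probability that $\mathsf{Census}$ does not reject and $\|F_t-f_{\mathcal Q}\|_1>48000\,\kappa+820000\,\alpha$ is at most $0.01$.*

For $y\in\Lambda$, let $i(y)$ be the index with $t(y)\in I_{i(y)}$. Define
$$\omega(y)=\sum_{i\ge i(y):\,y\in C_i}2^{d_i-i},\qquad\omega_j=\sum_{y\in\Lambda:\,J(y)=j}\omega(y).$$

> **Algorithm 3: $\mathsf{Census}$**
>
> 1. Reject unless every $y\in\Lambda$ satisfies $y\in C_{i(y)}$ and $t(y)/w_{J(y)}\in[1/16,16]$.
> 2. Reject unless $\int F_t\ge1-\alpha$.
> 3. Reject unless $\omega_j\le6000\,\hat m_j+\eta$ for all $j\in[K]$.
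> 4. Repeat $R$ times: draw $y\in\Lambda$ with probability proportional to $\omega(y)$, and let $j=J(y)$. Run $\mathsf{Audit}$ on the coin of bias $W(z_j,y)$, with claim $w_j/(w_j+t(y))$.

We first bound the error of a sketch. For a fixed set $A$ with $|A|\le2^i$, Proposition 2 gives
$$\mathbb E\,\big|2^{d_i}|A\cap C_i|-|A|\big|\le\gamma2^i.\tag{3}$$
Indeed, the left side is zero if $d_i=0$, and otherwise it is at most $\sqrt{2^{d_i}|A|}\le2^i/\sqrt L$.

Let $s\le\mathcal Q$ be a nonnegative function that does not depend on $h$. For $u\in I_i$, the set $\{s>u\}$ has at most $2^i$ points, and $I_i$ has length $2^{-i}$. So (3) gives $\mathbb E\int_{2^{-k}}^1|F_s-f_s|\le k\gamma$. Also $\int_0^{2^{-k}}f_s\le N2^{-k}\le\alpha/100$. By Markov's inequality,
$$\Pr\big[\|F_s-f_s\|_1>\alpha/2\big]\le3k\gamma/\alpha\le3\eta^2.\tag{4}$$

#### 3.4.1 The $\mathsf{Accept}$ case

Step 1 passes by (H4) and the choice of $\Lambda$.

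Because the cells $C_i$ are nested, points outside $\Lambda$ contribute nothing to the sketch of the honest function $t$. The verifier therefore computes that sketch exactly. By (H4) and (4), Step 2 fails with probability at most $3\eta^2$.

For Step 3, let $A_{ij}=\{y:t(y)>2^{-i},\,J(y)=j\}$. Then $\omega_j=\sum_i2^{d_i-i}|A_{ij}\cap C_i|$. By (H5) and (H1),
$$\mathbb E\,\omega_j=\sum_i2^{-i}|A_{ij}|\le2\sum_{y:\,t(y)>0,\,J(y)=j}t(y)\le6000\,m_j\le6000\,\hat m_j+\eta/2 .$$
By (3), $\mathbb E|\omega_j-\mathbb E\omega_j|\le k\gamma$. So Step 3 fails for some $j$ with probability at most $2k^2\gamma/\eta\le2\alpha^2$.

Finally, (H4) implies that every claim in Step 4 is at least the true bias. That step therefore rejects with probability at most $R\gamma$.

#### 3.4.2 The $\mathsf{Reject}$ case

We may assume that Steps 1–3 pass, so that $\omega(\Lambda)\le6001$. Let $\Delta(y)$ be the deficit of the claim that Step 4 would audit for $y$. If the $\omega$-weighted average of $\Delta$ exceeds $\alpha$, then by Lemma 3 the audits all pass with probability at most $e^{-(R\alpha-1)/2}\le e^{-5}$. Together with (4), this shows that outside an event of probability $e^{-5}+3\eta^2\le0.01$, either $\mathsf{Census}$ rejects or
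$$\sum_{y\in\Lambda}\omega(y)\Delta(y)\le6001\alpha\qquad\text{and}\qquad\|F_{\mathcal Q}-f_{\mathcal Q}\|_1\le\alpha/2.\tag{5}$$
We assume (5) for the rest of the proof.

*The listed points are rarely overstated.* Let $\ell(y)=(1-\mathcal Q(y)/t(y))_+$ and $j=J(y)$. We claim that
$$\ell(y)\le(1-c_j)_++17\Delta(y).$$
This is clear if $c_j=0$. Otherwise put $\rho=\mathcal Q(y)/\mathcal Q(z_j)$ and $\hat\rho=t(y)/w_j\ge1/16$. Then
$$\Delta(y)=\frac{(\hat\rho-\rho)_+}{1+\hat\rho}\ge\frac{(1-\rho/\hat\rho)_+}{17},\qquad\frac{\mathcal Q(y)}{t(y)}=c_j\cdot\frac{\rho}{\hat\rho}.$$
The claim follows because $1-ab\le(1-a)_++(1-b)_+$ for $a,b\ge0$. Summing over $\Lambda$, and using Step 3 and (5), gives
$$\sum_{y\in\Lambda}\omega(y)\ell(y)\le6000\kappa+\alpha+17\cdot6001\alpha=6000\kappa+102018\,\alpha.\tag{6}$$

*The sketch is rarely overstated.* By Definition 2, $\int(F_t-F_{\mathcal Q})_+\le\sum_{y\in\Lambda}g(y)$, where
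$$g(y)=\sum_{i\ge i(y):\,y\in C_i}2^{d_i}\cdot\mathrm{length}\big(I_i\cap[\mathcal Q(y),t(y))\big).$$
We claim that $g(y)\le4\omega(y)\ell(y)$. There are three cases.

- If $\mathcal Q(y)\ge t(y)$, then $g(y)=0$.
- If $\mathcal Q(y)<t(y)/2$, then $g(y)\le\omega(y)\le2\omega(y)\ell(y)$.
- Otherwise the interval $[\mathcal Q(y),t(y))$ meets only the buckets $i=i(y)$ and $i+1$. Since $d_{i+1}\le d_i+1$ and $y\in C_i$, we get $g(y)\le2^{d_i+1}t(y)\ell(y)\le4\cdot2^{d_i-i}\ell(y)\le4\omega(y)\ell(y)$.

Finally, $\int f_{\mathcal Q}=1$. Combining this with Step 2, (5) and (6),
$$\|F_t-f_{\mathcal Q}\|_1=2\int(F_t-f_{\mathcal Q})_++1-\int F_t\le8\sum_{y\in\Lambda}\omega(y)\ell(y)+2\alpha\le48000\kappa+820000\alpha .$$
This proves Lemma 4. ∎

### 3.5 The $\mathsf{OutBucket}$ subroutine

$\mathsf{OutBucket}$ makes $O(\sqrt k/\alpha^2)$ fresh calls to $\mathsf{Draw}$ and applies the test of Proposition 3 to the labels, with reference $\hat m$. If $\|m-\hat m\|_1>\alpha$, it rejects with probability at least $0.99$.

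With the honest prover, (H1) puts the joint law of the labels within total variation distance $O(\gamma\sqrt k/\alpha^2)=O(\alpha)$ of independent samples from $\hat m$. It then rejects with probability at most $0.01+O(\alpha)$.

**Query and runtime complexity.** A run of $\mathsf{Locate}$ makes $\lambda=O(\log^2(k/\alpha))$ queries. The subroutines cost the following.

- $\mathsf{OutBucket}$ makes $O(\lambda\sqrt k/\alpha^2)$ queries.
- With the honest prover, $\mathsf{Plant}$ makes $O(\lambda R^2\log(1/\gamma))$ queries in expectation, by (1), (H3) and Lemma 3.
- $\mathsf{Census}$ makes $O(R^2\log(1/\gamma))$ queries in expectation, since each of its claims is at least $1/17$.

The verifier rejects when it reaches 100 times the sum of these bounds. It thus always makes $O(\sqrt k\,\alpha^{-2}\log^3(k/\alpha))=\tilde O(\sqrt n/\varepsilon^2)$ queries. With the honest prover, it reaches the limit with probability at most $0.01$.

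Numbers are sent with $O(k)$ bits. Every listed point has $\omega(y)\ge1/L$, so a set $\Lambda$ that passes $\mathsf{Census}$ has at most $6001L$ points. Since $\beta_j\le2L$, a function $b_r$ within its budget has at most $2L/\gamma$ nonzero values. The verifier rejects longer messages. The communication is therefore $O(RkL/\gamma)=O((k/\alpha)^{10})$ bits, and the verifier runs in time $\mathrm{poly}(n/\varepsilon)$.

**Proof of Theorem 1.** With the honest prover, we add the failure probabilities of Lemmas 1, 2 and 4, of $\mathsf{OutBucket}$, and of the query limit. The sum is at most $0.04+O(\alpha)\le0.1$.

For soundness we may ignore the limits, since they only cause rejection. Fix the first message. If $\|m-\hat m\|_1>\alpha$ or (2) holds, the verifier rejects with probability at least $0.99$. Suppose that neither holds. We have
$$\hat m_j(1-c_j)=(\hat m_j-m_j)+\big(m_j-(\hat m_j+\eta)c_j\big)+\eta c_j .$$
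Summing over the indices with $c_j<1$ gives $\kappa\le3\alpha$. By Lemma 4, except with probability $0.01$, any output has error at most $964000\alpha\le\varepsilon$. ∎

## 4 Comparison

Table 1 compares protocols that handle all label-invariant properties. Among them, $\mathsf{Vouch}$ is the only one whose queries and communication are both polynomial in $n$.

| Protocol | Oracles | Verifier queries | Communication | Messages | Honest prover |
|---|---|---|---|---|---|
| [3] with [7] | $\mathsf{SAMP}$, $\mathsf{PCOND}$ | $\tilde O(\sqrt n)$ | $N\,\mathrm{poly}(n)$ | 1 | knows $\mathcal Q$ |
| [5] | $\mathsf{SAMP}$ | $\sqrt N\,\mathrm{poly}(n)$ | $\sqrt N\,\mathrm{poly}(n)$ | 2 | $N\,\mathrm{poly}(n)$ samples |
| [2] | $\mathsf{SAMP}$, $\mathsf{PCOND}$ | $\mathrm{poly}(n)$ | $\sqrt N\,\mathrm{poly}(n)$ | $\mathrm{poly}(n)$ | knows $\mathcal Q$ |
| $\mathsf{Vouch}$ | $\mathsf{SAMP}$, $\mathsf{PCOND}$ | $\tilde O(\sqrt n)$ | $\mathrm{poly}(n)$ | 3 | $\sqrt N\,\mathrm{poly}(n)$ queries |

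*Table 1: Costs for constant $\varepsilon$, with $N=2^n$.*

## 5 Conclusion

With pair-conditional queries and an untrusted prover, the whole profile of a sampler can be certified in time polynomial in its dimension. The optimal number of verifier queries is $\sqrt n/\varepsilon^2$ up to polylogarithmic factors. For such a verifier and constant $\varepsilon$, the optimal number of prover queries is $\sqrt N$ up to factors polynomial in $n$. We do not know whether two messages suffice, or whether the trade-off in Theorem 3 can be attained for larger $q$.

**Limitations.** Our results are theoretical. We have not implemented the protocol, and neither the constants nor the exponent of the communication have been optimised. The verifier uses private coins. The time needed to compare the certified profile with a property $\Pi$ depends on $\Pi$ and is not included in our bounds.

## A Missing proofs

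### A.1 Proof of Lemma 1

The prover proceeds in five stages. We choose the constants so that each stage fails with probability at most $0.004$. All rounding to $O(k)$ bits is absorbed in the stated tolerances.

**Stage 1: weighing samples.** Let
$$G=\big\{x:\mathcal Q(\{y:\mathcal Q(y)\le\mathcal Q(x)\})\ge\alpha/10\big\}.$$
Then $\mathcal Q(G)\ge1-\alpha/10$, and every $x\in G$ has $\mathcal Q(x)\ge\alpha/(10N)\ge10\cdot2^{-k}$.

The prover draws $O(\eta^{-1}\log k)$ samples. For each sample $z$, it can toss coins with biases
$$\theta_0=\mathcal Q(z),\qquad\theta_1=\sum_x\mathcal Q(x)W(z,x),\qquad\theta_2=\frac1N\sum_xW(x,z).$$
A toss takes at most two queries, with $x$ drawn from $\mathcal Q$ for $\theta_1$ and uniformly for $\theta_2$. As in (1), $\mathcal Q(z)=\theta_1/(N\theta_2)$.

Let $H$ be a large constant multiple of $\gamma^{-2}\log(k/\alpha)$. The prover tosses each coin $T=\lceil40H\sqrt N/\alpha\rceil$ times, and calls it *resolved* if it shows at least $H$ heads. By the Chernoff bound and a union bound, every resolved coin is estimated within a factor $1\pm\gamma/10$, and every coin of bias at least $2H/T$ is resolved.

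If the first coin is resolved, or both of the others are, the prover rescales the resulting estimate to obtain
$$w(z)\in[(1-\gamma)\mathcal Q(z),\mathcal Q(z)].$$
This happens for every sampled $z\in G$. Indeed, such a $z$ has $\theta_1\ge\alpha/20$, and so either $\theta_0\ge N^{-1/2}$ or $\theta_2\ge\alpha/(20\sqrt N)$.

**Stage 2: choosing anchors.** For each $i\in[k]$, the prover keeps one sample with $w(z)\in I_i$, if there is one. These samples are the anchors, and their estimates are the $w_j$.

Call $x$ *covered* if $\mathcal Q(x)/\mathcal Q(z_j)\in[1/5,5]$ for some $j$. With the required probability, the samples hit every set $G_i=\{x\in G:\mathcal Q(x)\in I_i\}$ of mass at least $\eta/10$. If $G_i$ is hit, some anchor has probability within a factor $4/(1-\gamma)\le5$ of every point of $G_i$. The covered points therefore have mass at least $1-\alpha/5$.

We record two facts about these anchors.

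**(a)** For any $x$, at most nine anchors satisfy $\mathcal Q(x)/\mathcal Q(z_j)\in[1/15,15]$. This is because their values $w_j$ lie in distinct buckets and differ by a factor less than $2^8$.

**(b)** With probability at least $1-\gamma$, any nonzero index $j$ returned by $\mathsf{Locate}(x)$ satisfies $\mathcal Q(x)/\mathcal Q(z_j)\in[1/14,14]$, and the returned index is nonzero if $x$ is covered.

To prove (b), note that by Hoeffding's inequality all estimates $\widehat W$ are accurate to within $1/30$ with probability at least $1-\gamma$. Stopping at $j$ then implies $W(x,z_j)\in[1/15,14/15]$, which is the first assertion. If $\widehat W>0.9$, then $\mathcal Q(x)>6.5\,\mathcal Q(z_j)$. Any anchor covering $x$ then has probability greater than $1.3\,\mathcal Q(z_j)$, and hence a smaller index. The case $\widehat W<0.1$ is symmetric. So the search never discards a covering anchor.

**Stage 3: estimating $m$.** The prover runs $\mathsf{Draw}$ $\mathrm{poly}(k/\alpha)$ times and takes $\hat m$ to be the empirical distribution of the labels. This gives (H1).

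**Stage 4: the tables.** For a point $y$ and an anchor $j$, the prover can estimate $W(y,z_j)$ and $a_j(y)$ to within $\gamma/1000$, with failure probability $1/(1000kN)$, using $\mathrm{poly}(k/\alpha)$ queries. In the analysis, we regard these estimates as made in advance for all pairs $(y,j)$. The actual prover computes an estimate only when it is first needed, which gives the same distribution of messages.

From the estimates, the prover defines the following.

- It declares $y$ *near* $j$ or not. The declaration is positive whenever $\mathcal Q(y)/\mathcal Q(z_j)\in[1/14,14]$, and negative whenever this ratio is outside $[1/15,15]$.
- If $y$ is near $j$, then $\hat a_j(y)\le1$ is a multiple of $\gamma$ in $[a_j(y),a_j(y)+2\gamma]$. Otherwise $\hat a_j(y)=0$.
- If some $j$ has $\hat a_j(y)\ge1/150$, then $J(y)$ is the least such $j$, and $t(y)$ lies between $1-\gamma$ and $1$ times $w_j\mathcal Q(y)/\mathcal Q(z_j)$. Otherwise $t(y)=0$.

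We now check the remaining properties.

*(H2).* At most $15/\mathcal Q(z_j)$ points are near $j$. By (1) and (H1),
$$\sum_x\hat a_j(x)\le\frac{m_j+30\gamma}{\mathcal Q(z_j)}\le\frac{\hat m_j+\eta/2}{w_j}.$$

*(H3).* The first assertion follows from (b). By (a), the sum in the second is at most $\sum_x\sum_{j:\,x\text{ near }j}15\,\mathcal Q(x)\le135$.

*(H4).* If $y$ is covered, then (a) and (b) give an index $j$ with $\Pr[\mathsf{Locate}(y)=j]\ge1/10$ and $\mathcal Q(y)/\mathcal Q(z_j)\in[1/14,14]$. So $\hat a_j(y)\ge a_j(y)\ge1/150$, and hence $t(y)\ge(1-\gamma)^2\mathcal Q(y)$. It follows that $\sum_yt(y)\ge1-\alpha/4$. The other assertions are immediate from the definition of $t$.

*(H5).* If $t(y)>0$ and $J(y)=j$, then $a_j(y)\ge1/200$ and $t(y)\le15\,\mathcal Q(z_j)$. So $t(y)\le3000\,\mathcal Q(z_j)a_j(y)$. Summing over $y$ and applying (1) gives (H5).

**Stage 5: finding the points to list.** In advance, the prover draws $O(n\sqrt N)$ samples. With the required probability, they include every *heavy* point, meaning every $y$ with $\mathcal Q(y)\ge1/(16\sqrt N)$.

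Consider a cell $V_r$ with $w_{j_r}\in I_i$. If $i\le n/2$, every point near $j_r$ is heavy. If $i>n/2$, the cell has at most $L\sqrt N$ points, and the prover enumerates it.

Similarly, a point of $\Lambda$ with $i(y)\le n/2$ is heavy. Every other point of $\Lambda$ lies in $C_{\lfloor n/2\rfloor+1}$, which has at most $L\sqrt N$ points.

The prover therefore evaluates its tables at $O((n+RL)\sqrt N)$ points. Its total cost is $\sqrt N\,\mathrm{poly}(n/\varepsilon)$. ∎

### A.2 Proof of Lemma 3

The case $\hat\theta=0$ is trivial, so assume $\hat\theta>0$. The bound on the number of tosses follows from $\mathbb E[\delta^{-2}]=R\sum_{i\le R}i^{-2}\le2R$.

If $\theta\le\hat\theta$, the Chernoff bound shows that the rejection probability is at most $\exp(-\delta^2\hat\theta T/12)\le\gamma$.

If $\delta\le\Delta$, then $\theta\ge(1+\delta)\hat\theta$, and so $(1+\delta/2)\hat\theta\le(1-\delta/4)\theta$. The test then passes with probability at most $\exp(-\delta^2\theta T/32)\le\gamma\le1/2$. Since $\Pr[\delta\le\Delta]\ge\Delta-1/R$, the first assertion follows. ∎

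### A.3 Proof of Theorem 2

Let $q_0=\lceil\sqrt n/\varepsilon^2\rceil$. We may assume that the verifier makes $q\le q_0$ queries. Let $M=300q_0$, and let $r$ be the largest even integer with $2M^r\le N$. In the stated range of $\varepsilon$, we have $r\ge2$ and $r=\Omega(n/\log(n/\varepsilon))$.

Fix disjoint blocks $B_1,\dots,B_r$ with $|B_i|=M^i$. For a distribution $\nu$ on $[r]$, let $\mathcal Q_\nu$ give probability $\nu_i/M^i$ to each point of $B_i$, and zero to all other points. Let $\mathsf u$ be uniform on $[r]$, and let $\Pi$ consist of all relabellings of $\mathcal Q_{\mathsf u}$.

Suppose every $\nu_i$ lies in $\{(1\pm2\varepsilon)/r\}$. Then the probability of a point drops by a factor of at least $M/3$ from each block to the next. So $\mathcal Q_\nu$ and $\mathcal Q_{\mathsf u}$ are sorted in the same order, and Proposition 1 gives $d_{TV}(\mathcal Q_\nu,\Pi)=d_{TV}(\nu,\mathsf u)=\varepsilon$.

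Given samples from an unknown $\nu$, we run the verifier against the honest prover for $\mathcal Q_{\mathsf u}$. We can simulate this prover because $\mathcal Q_{\mathsf u}$ is known. We answer the verifier's queries as follows, treating the points outside all blocks as a last block.

- For $\mathsf{SAMP}$, draw $i\sim\nu$ and return a uniform point of $B_i$.
- For a pair within one block, toss a fair coin.
- For a pair in different blocks, return the point in the earlier block.

Each answer is within total variation distance $3/M$ of the true one, so the total error is at most $0.01$. By completeness and soundness, we distinguish the two cases of Proposition 4 with probability at least $0.65$, using $q$ samples. Hence $q=\Omega(\sqrt r/\varepsilon^2)$. ∎

### A.4 Proof of Theorem 3

Let $s=p+q$ and $M=100qs$. Let $\Pi$ consist of the uniform distributions on sets of size $2M$. By Proposition 1, a uniform distribution on $M$ points is at distance $1/2$ from $\Pi$.

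At any moment of an execution, we use three sets:

- $T$, the points that have appeared in a query or an answer of either party;
- $S_0\subseteq T$, the points that have been returned as samples;
- $S_P\subseteq S_0$, the points that have been returned as samples to the prover.

We compare three experiments. Each runs the verifier and the code of the honest prover.

*Yes.* $\mathcal Q$ is uniform on a random set $S$ of size $2M$, and all queries are answered truthfully.

*No.* $\mathcal Q$ is uniform on a random set $S$ of size $M$. A cheating prover runs the honest code and answers its pair queries truthfully. It answers a $\mathsf{SAMP}$ query by a uniform point of $S_P$ with probability $|S_P|/(2M)$, and otherwise by a uniform point of $S\setminus S_P$.

*Ideal.* Each sample of the verifier is a uniform point outside $T$. Each sample of the prover is a uniform point of $S_P$ with probability $|S_P|/(2M)$, and otherwise a uniform point outside $T$. Pair queries are answered as if the points of $S_0$ had equal positive probability and all other points had probability zero.

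In the first two experiments, call a step *bad* if one of the following occurs:

1. A pair query names a point of $S\setminus T$.
2. A sample of the verifier lies in $S_0$.
3. A sample of the prover lies in $S_0\setminus S_P$.

Before the first bad step, $S$ is conditionally uniform among the sets of its size with $S\cap T=S_0$. This follows by induction on the steps. In particular, a sample from $S\setminus S_0$ is conditionally uniform outside $T$. So each of the first two experiments can be coupled with the ideal one to agree until a bad step occurs.

We have $|T|\le2s\le N/2$, $|S_0\setminus S_P|\le q$ and $p\le M/2$. The probabilities that the first bad step is of type 1, 2 or 3 are therefore at most
$$2s\cdot\frac{4M}{N},\qquad q\cdot\frac sM,\qquad p\cdot\frac{2q}{M},$$
respectively. Their sum is at most $800qs^2/N+0.03\le0.04$.

The acceptance probabilities in the Yes and No experiments thus differ by at most $0.08$. Completeness and soundness would require a difference of at least $1/3$. ∎
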